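\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Loss}{\mathcal{L}_n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bs}{\beta^*}
\newcommand{\bh}{\widehat{\beta}}
\newcommand{\bt}{\widetilde{\beta}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Uniqueness without dual feasibility:\\[3pt]
Stationary points of nonconvex regularized regression}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Loh and Wainwright proved that a regression program with a nonconvex regularizer and an $\ell_1$ side constraint has a unique stationary point, provided that the target is sparse and a primal-dual witness is strictly dual feasible. We show that both hypotheses can be removed. Our main result concerns least squares with noise level $\sigma$ and Gaussian covariates whose covariance matrix has diagonal at most one and eigenvalues at least $\alpha$. If the regularizer has concavity $\mu<\alpha$, then with high probability the stationary point is unique for every constraint radius up to $(1-\sqrt{\mu/\alpha}-o(1))\,\sigma\sqrt{n/(2\log(p/n))}$, as long as the target is feasible and the regularization parameter is not too large. No sparsity, incoherence, minimum signal strength, upper eigenvalue bound, or lower bound on the regularization parameter is needed. The radius has the optimal order, and its constant is optimal within a factor smaller than two. The result follows from a sharp criterion for arbitrary weakly convex penalties, stated in terms of the ratio of training error to test error. For general losses, we prove a deterministic theorem that contains the original one and removes dual feasibility under restricted smoothness.
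\end{abstract}

\section{Introduction}

Folded concave regularizers such as the SCAD~\cite{FanLi} and MCP~\cite{Zhang} select variables without the bias of the $\ell_1$-penalty. The price is a nonconvex objective, for which local search only promises a stationary point. Restricted strong convexity (RSC) ensures that all stationary points in a suitable $\ell_1$-ball lie within statistical error of the target~\cite{LW15}. They may nonetheless differ from each other, in which case the fitted model depends on the algorithm and on its initialization.

The main theorem of Loh and Wainwright~\cite{LW17} gives conditions that exclude this possibility. It extends the primal-dual witness (PDW) method~\cite{Wai09} to nonconvex programs: if the solution of the program restricted to the true support is strictly dual feasible, then it is the only stationary point. Dual feasibility is verified there under either an incoherence condition or a lower bound on all the nonzero coefficients. Uniqueness is therefore obtained only when the estimator selects no false variable, and a single weak coefficient in a correlated design can void the guarantee. Does uniqueness really depend on successful variable selection?

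We show that it does not. First, we prove that a stationary point of any RSC loss is unique whenever it has few \emph{nearly active} coordinates. This contains the theorem of~\cite{LW17}, and it allows us to discard dual feasibility for losses that are also restricted smooth. An example shows that RSC alone does not suffice. Our main result is that for least squares with a Gaussian design, the smoothness condition and the lower bound on the regularization parameter may be discarded as well. Apart from the curvature condition and feasibility of the target, only upper bounds on the two tuning parameters remain. The underlying criterion applies to any weakly convex penalty, separable or not.

Several earlier papers address uniqueness. Zhang~\cite{Zhang} and Zhang and Zhang~\cite{ZZ} prove it among sufficiently sparse local solutions. Loh~\cite{Loh} and Gauss and Nagler~\cite{GN} extend the witness approach to robust losses and to estimating equations, again for estimators that select no false variable. Feng and Zhang~\cite{FZ} dispense with upper sparse eigenvalues in their error bounds and, under a signal strength condition, in their selection results. Closest to our deterministic theorem is the work of Mei, Bai and Montanari~\cite{MBM}. For $\ell_1$-regularized classification and robust regression, they prove uniqueness without incoherence once $n$ exceeds the sparsity by logarithmic factors. They assume a sparse target, sub-Gaussian covariates (hence a bounded largest eigenvalue), and regularization above the noise level. Our main result needs none of these three assumptions.

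For isotropic Gaussian designs with $n\asymp p$, nonrigorous replica calculations predict that SCAD and MCP regression lose stability at a de Almeida--Thouless line~\cite{SX,OS}. Our proof uses the Kac--Rice formula, following the tradition of Fyodorov~\cite{Fyo}; see~\cite{MBB,MS} for its use in empirical risk minimization with $n\asymp p$. Here the objective is nonsmooth, $p$ may be exponentially large, and the conclusion is that there is exactly one stationary point.

Section~\ref{SecSetup} sets up the problem. Section~\ref{SecMain} states the results and applies them to linear and generalized linear models, and Section~\ref{SecDisc} describes what remains open. All proofs are in the appendices.

\paragraph{Notation:} We write $\|\cdot\|$ for the Euclidean norm, $[x]_-=\max\{-x,0\}$, and $\nabla T$ for the Jacobian matrix of a map $T$. Positive constants $c$ and $C$ may change from line to line. We assume $p\ge2$.

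\section{Problem formulation}\label{SecSetup}

\subsection{Regularized $M$-estimators}

Given a differentiable loss $\Loss$, we study the program
\begin{equation}\label{EqProg}
\min_{\|\beta\|_1\le R}\Big\{\Loss(\beta)+\sum_{j=1}^p\rho_\lambda(\beta_j)\Big\}.
\end{equation}
We call $\rho_\lambda$ \emph{$\mu$-amenable} if it is even, vanishes at zero, is differentiable on $(0,\infty)$ with $0\le\rho_\lambda'\le\lambda=\rho_\lambda'(0+)$, and $\rho_\lambda(t)+\frac\mu2t^2$ is convex. It is \emph{$(\mu,\gamma)$-amenable} if also $\rho'_\lambda(t)=0$ for $t\ge\gamma\lambda$. These classes contain the classes of the same names in~\cite{LW17}. The SCAD penalty with parameter $a>2$ has $(\mu,\gamma)=(\frac1{a-1},a)$, and the MCP has $\mu=1/\gamma$.

Let $\partial\rho_\lambda(t)=\{\rho_\lambda'(t)\}$ for $t\ne0$, and $\partial\rho_\lambda(0)=[-\lambda,\lambda]$. A feasible $\beta$ is \emph{stationary} if
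\begin{equation}\label{EqKKT}
\nabla\Loss(\beta)+\zeta+\nu z=0
\end{equation}
for some $\zeta_j\in\partial\rho_\lambda(\beta_j)$, $z\in\partial\|\beta\|_1$, and a multiplier $\nu\ge0$ that vanishes if $\|\beta\|_1<R$. Equivalently, $\ip{\nabla\Loss(\beta)+\zeta}{\beta'-\beta}\ge0$ for all feasible $\beta'$. Every local minimum is stationary.

\subsection{Restricted strong convexity and smoothness}

Write $\tau=\tau_1\frac{\log p}{n}$. The loss satisfies \emph{RSC at $\beta$} if, whenever $\beta+\Delta$ is feasible,
\begin{equation}\label{EqRSC}
\ip{\nabla\Loss(\beta+\Delta)-\nabla\Loss(\beta)}{\Delta}\ge
\begin{cases}
\alpha_1\|\Delta\|^2-\tau\|\Delta\|_1^2,&\|\Delta\|\le1,\\[2pt]
\alpha_2\|\Delta\|-\tau_2\sqrt{\frac{\log p}n}\,\|\Delta\|_1,&\|\Delta\|\ge1.
\end{cases}
\end{equation}
It satisfies \emph{restricted smoothness} (RSM) with constant $\alpha_3\ge\alpha_1$ if it is $C^2$ and
\begin{equation}\label{EqRSM}
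|u^T\nabla^2\Loss(\beta)u|\le\alpha_3\|u\|^2+\tau\|u\|_1^2\qquad\text{for all feasible $\beta$ and all $u\in\R^p$.}
\end{equation}

\subsection{The primal-dual witness theorem}

Theorem 1 of~\cite{LW17} (we follow the 2014 version) assumes RSC with $\mu<\alpha_1$, a target $\bs$ with support $S$ of size $k$, and bounds on $(\lambda,R)$ that include
\[
\lambda\ge2\|\nabla\Loss(\bs)\|_\infty,\qquad 2\|\bs\|_1\le R\le C\min\big\{1/\lambda,\ \sqrt{n/\log p}\big\}.
\]
The witness $\bh$ solves~\eqref{EqProg} over the vectors supported on $S$, and these bounds make it an interior point. The theorem states that $\bh$ is the only stationary point if
\begin{equation}\label{EqDual}
\|\nabla\Loss(\bh)_{S^c}\|_\infty\le(1-\delta)\lambda\qquad\text{for some }\delta\in[4R\tau/\lambda,\,1].
\end{equation}
Its proof uses the sample size $n\ge\frac{2\tau_1}{\alpha_1-\mu}(2+\frac4\delta)^2k\log p$, together with bounds on $R$ that imply
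\begin{equation}\label{EqR}
2R\Big(\lambda+\tau_2\sqrt{\tfrac{\log p}{n}}\Big)\le\alpha_2.
\end{equation}

\section{Main statistical results and consequences}\label{SecMain}

\subsection{Main results}

We start with a deterministic statement. The \emph{nearly active set} of a stationary point $\bh$ with multiplier $\nu$ is
\[
\A=\big\{j:\ \bh_j\ne0\ \text{ or }\ |\nabla_j\Loss(\bh)|>\lambda+\nu-4R\tau\big\}.
\]

\begin{theorem}[General losses]\label{ThmDet}
Let $\rho_\lambda$ be $\mu$-amenable with $\mu<\alpha_1$, and suppose~\eqref{EqR} holds.
\begin{enumerate}
\item[(a)] If $\Loss$ satisfies RSC at a stationary point $\bh$ with $\tau|\A|<\alpha_1-\mu$, then $\bh$ is the only stationary point of~\eqref{EqProg}.
\item[(b)] Let $\bs$ be any feasible vector with $\|\nabla\Loss(\bs)\|_\infty\le\lambda/2$. Suppose that $\Loss$ satisfies RSM, as well as RSC at every feasible $\beta$ with $\|\beta-\bs\|\le1$. If
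\begin{equation}\label{EqRb}
R\tau<\frac{\alpha_1(\alpha_1-\mu)}{516\,\alpha_3^2}\,\lambda,
\end{equation}
then~\eqref{EqProg} has a unique stationary point.
\end{enumerate}
\end{theorem}

\paragraph{Remark:} Condition~\eqref{EqDual} implies $\A\subseteq S$. Part (a) therefore recovers the theorem of~\cite{LW17} as soon as $n>\frac{\tau_1}{\alpha_1-\mu}k\log p$, with no factor $\delta^{-2}$. Part (b) involves no witness and no sparsity. Up to its constant, \eqref{EqRb} is the inequality $4R\tau\le\lambda$ that is already implicit in~\eqref{EqDual}.

\paragraph{Example (RSC alone is not enough):} Let $m$ be large and even, $p=m+1$, and $n=\lfloor m\log p\rfloor$. Put $f=(1,3,\dots,3)$, $v=(0,1,-1,\dots,1,-1)$ and $\Gamma=ff^T+I-vv^T/m\succeq0$. The least squares loss $\frac12(\beta-\bs)^T\Gamma(\beta-\bs)$ satisfies RSC with all four constants equal to one, since $u^T\Gamma u\ge\max\{0,\|u\|^2-\|u\|_1^2/m\}$. Take $\lambda=\sqrt{\log p/n}$, $\bs=\lambda e_1$, and $R=c/\lambda$ for an arbitrarily small constant $c$. All hypotheses of~\cite{LW17} other than~\eqref{EqDual} then hold. However, the vector $\beta=\frac{\lambda}{2+9m}(1+3m,1,\dots,1)$ satisfies $\Gamma(\beta-\bs)=-\lambda\mathbf 1$, and $\Gamma v=0$. Hence $\beta+tv$ is stationary for all $|t|\le\frac{\lambda}{2+9m}$, under both the $\ell_1$ and the SCAD penalties.

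\bigskip

Our main theorem shows that such behavior is exponentially unlikely under a Gaussian design, however large the eigenvalues of the design are. Consider the model
\begin{equation}\label{EqModel}
y=X\bs+\epsilon,\qquad \Loss(\beta)=\frac1{2n}\|y-X\beta\|^2,
\end{equation}
where the rows of $X$ are i.i.d.\ $N(0,\Sigma)$ with $\Sigma\succ0$, and $\epsilon\sim N(0,\sigma^2I_n)$ is independent of $X$, with $\sigma>0$.

\begin{theorem}[Gaussian designs]\label{ThmMain}
In the model~\eqref{EqModel}, suppose $\max_j\Sigma_{jj}\le1$ and $\lambda_{\min}(\Sigma)\ge\alpha$. Let $\rho_\lambda$ be $\mu$-amenable, with $\lambda\ge0$ and $\theta:=\mu/\alpha\in(0,1)$. For each $\delta>0$, there are constants $c,C$, depending only on $(\alpha,\mu,\delta)$, such that if
\begin{equation}\label{EqMain}
\|\bs\|_1\le R\le(1-\sqrt\theta-\delta)\,\sigma\sqrt{\frac{n}{2\log(C+p/n)}}
\qquad\text{and}\qquad
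\lambda\|\bs\|_1\le\frac{(1-\sqrt\theta)^3}{3\sqrt\theta}\,\sigma^2,
\end{equation}
then with probability at least $1-Cpe^{-cn}$, the program~\eqref{EqProg} has exactly one stationary point.
\end{theorem}

\paragraph{Remark:} The two inequalities~\eqref{EqMain} are counterparts of the bounds $R\le C\sqrt{n/\log p}$ and $\lambda R\le C$ in~\cite{LW17}. The target may be dense, its coefficients may be arbitrarily small, and $\lambda$ may lie below the noise level.

If $\log p=o(n)$, the conclusion also holds with probability tending to one for i.i.d.\ noise from any fixed bounded density with second moment $\sigma^2$. Indeed, by rotation invariance, the conditional probability of failure given $\epsilon$ depends only on $\|\epsilon\|^2/n$. This variable has density $O(n)$, because $\epsilon_1^2+\epsilon_2^2$ has bounded density. It concentrates in $\sigma^2[1-\eta,1+\eta]$, where its density under Gaussian noise is at least $c\,e^{-C\eta^2n}$. It suffices to take $\eta$ small.

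\bigskip

Theorem~\ref{ThmMain} is a consequence of a criterion that uses no structure of the penalty beyond weak convexity. Let $h:\R^p\to(-\infty,\infty]$ be deterministic, proper and lower semicontinuous, with bounded domain. Suppose $h_+(\beta)=h(\beta)+\frac\theta2\beta^T\Sigma\beta$ is convex. We call $\beta$ stationary for $\Loss+h$ if $-\nabla\Loss(\beta)\in\partial h(\beta):=\partial h_+(\beta)-\theta\Sigma\beta$. Define
\[
Q(\beta)=1+\frac{(\beta-\bs)^T\Sigma(\beta-\bs)}{\sigma^2},\qquad
\kappa(\beta)=\sqrt{\frac{\|y-X\beta\|^2}{n\sigma^2Q(\beta)}},
\]
so that $\kappa^2$ is the training error divided by the test error.

\begin{theorem}[Weakly convex penalties]\label{ThmGen}
In the model~\eqref{EqModel}, let $\theta\in(0,1)$ and $\delta>0$. There are constants $c,C$, depending only on $(\theta,\delta)$, such that the following holds with probability at least $1-Cpe^{-cn}$: if every stationary point of $\Loss+h$ satisfies
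\begin{equation}\label{EqReg}
\max\{\sqrt\theta,\ \theta Q\}+\delta\le\kappa\le2,
\end{equation}
then there is exactly one stationary point.
\end{theorem}

The next result shows how little room there is for improvement.

\begin{proposition}\label{PropLower}
Let $\Sigma=I$, $\sigma=1$ and $\mu=\theta\in(0,1)$. In each of the following settings, there are at least two stationary points with probability tending to one as $n\to\infty$.
\begin{enumerate}
\item[(a)] $p/n\to\infty$, $\bs=0$, $R\sim w\sqrt{n/(2\log(p/n))}$ with $w>1$, and $\rho_\lambda$ is the SCAD or MCP with a sufficiently small $\lambda=\lambda_n>0$.
\item[(b)] $\log p\sim n^{2/3}$, $R\sim w\sqrt{n/(2\log(p/n))}$ with $1-\theta<w<1-\frac{\theta}{1+2\theta}$, and $\rho_\lambda$ is the SCAD, for a suitable $\lambda\asymp\sqrt{\log p/n}$ and a suitable $1$-sparse $\bs$ with $\lambda\|\bs\|_1\to0$.
\item[(c)] $p\asymp n$, $\delta>0$ is arbitrary, and $h$ is a suitable penalty as in Theorem~\ref{ThmGen}, for which all stationary points satisfy~\eqref{EqReg} with $-\delta$ in place of $\delta$.
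\end{enumerate}
\end{proposition}

By (a), the radius in Theorem~\ref{ThmMain} has the optimal order whenever $p/n\to\infty$. By (b), its constant $1-\sqrt\theta$ cannot be raised above $1-\theta$, which is larger by the factor $1+\sqrt\theta<2$. By (c), the threshold in Theorem~\ref{ThmGen} cannot be lowered by any constant.

\subsection{Ordinary least squares linear regression}

Once uniqueness is known, support recovery only requires the witness to be stationary, and no margin as in~\eqref{EqDual} is needed. Let $\bh^{\mathcal O}$ be the least squares fit on $S=\operatorname{supp}(\bs)$, and let $k=|S|\ge1$.

\begin{corollary}\label{CorOLS}
In the setting of Theorem~\ref{ThmMain}, let $\rho_\lambda$ be $(\mu,\gamma)$-amenable, $2\|\bs\|_1\le R$ and $k\le cn$. For $t>0$, put $r_t=(1+\delta)\sigma\sqrt{2(t+\log k)/(\alpha n)}$, and suppose
\[
\lambda\ge(1+\delta)\sigma\sqrt{\frac{2(t+\log p)}{n}},\qquad \min_{j\in S}|\bs_j|\ge\gamma\lambda+r_t.
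\]
With probability at least $1-4e^{-t}-Cpe^{-cn}$, the only stationary point is $\bh^{\mathcal O}$, and $\|\bh^{\mathcal O}-\bs\|_\infty\le r_t$.
\end{corollary}

Unlike Corollary 1 of~\cite{LW17}, this involves neither the largest eigenvalue of $\Sigma$ nor an $\ell_\infty$-operator norm of the inverse Gram matrix. For $\Sigma=I$ and the MCP with $\gamma$ near one, the required signal strength approaches $\sigma(\sqrt{2\log p}+\sqrt{2\log k})/\sqrt n$. When $p\gg k\to\infty$, this is the threshold for exact recovery in the Gaussian sequence model~\cite{BNST}.

\subsection{Corrupted covariates and generalized linear models}

Let the $x_i$ be i.i.d., centered and sub-Gaussian, with covariance $\Sigma\succ0$. In the \emph{corrupted linear model}, we observe $y_i=x_i^T\bs+\epsilon_i$ and $z_i=x_i+w_i$, where $\epsilon_i$ and $w_i$ are independent, centered, sub-Gaussian noise terms and $\Sigma_w=\operatorname{Cov}(w_i)$ is known. The loss is $\frac1{2n}\|y-Z\beta\|^2-\frac12\beta^T\Sigma_w\beta$. In a \emph{generalized linear model}, the loss is $\frac1n\sum_i\{\psi(x_i^T\beta)-y_ix_i^T\beta\}$, and we assume that $\psi''$ is continuous, positive and bounded.

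\begin{corollary}\label{CorGLM}
For each of these two models with $\|\bs\|\le1$, there are constants $\alpha_1,c,C$, depending only on $\lambda_{\min}(\Sigma)$, the sub-Gaussian parameters, and $\psi$ with its dispersion, such that the following holds. If $\rho_\lambda$ is $\mu$-amenable with $\mu\le\alpha_1/2$, and
\[
n\ge C\log p,\qquad\lambda\ge C\sqrt{\log p/n},\qquad\|\bs\|_1\le R\le c/\lambda,
\]
then~\eqref{EqProg} has a unique stationary point with probability at least $1-C/p$.
\end{corollary}

For a $k$-sparse target, these conditions can be met once $n\ge Ck\log p$. To obtain uniqueness, Corollary 2 of~\cite{LW17} assumes incoherence and $n\ge k^2$, and Corollary 3 there assumes a minimum signal strength and $n\ge Ck^3\log p$. Those results also give support recovery, which Corollary~\ref{CorGLM} does not claim.

\section{Discussion}\label{SecDisc}

Uniqueness of the stationary point has turned out to be separate from variable selection. It holds for sparse and dense targets alike, and under a Gaussian design it holds for constraint radii of the same order as those at which the noise can be interpolated.

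Two questions remain open. We have not determined the best constant in Theorem~\ref{ThmMain}: for $\alpha=1$, it lies between $1-\sqrt\theta$ and $1-\theta$, and we conjecture that the smaller value is correct. Also, the proof of Theorem~\ref{ThmGen} uses Gaussian covariates and the quadratic loss. For other models, we have removed dual feasibility only under restricted smoothness and with $\lambda$ above the noise level.

\appendix

\section{Proof of Theorem~\ref{ThmDet}}

We use the following consequence of amenability: $(\zeta-\zeta')(t-t')\ge-\mu(t-t')^2$ whenever $\zeta\in\partial\rho_\lambda(t)$ and $\zeta'\in\partial\rho_\lambda(t')$. Also $|\zeta|\le\lambda$ and $\zeta t\ge0$.

\subsection{Proof of part (a)}

Let $\bt$ be any stationary point. Let $\widehat\zeta,\widetilde\zeta$ be the subgradients in~\eqref{EqKKT}, and put $\Delta=\bt-\bh$ and $g=\nabla\Loss(\bh)$. Stationarity of the two points gives
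\[
\ip{\nabla\Loss(\bt)-g}{\Delta}\le\ip{\widehat\zeta-\widetilde\zeta}{\Delta}\le\ip{\widehat\zeta}{\bt}+\ip{\widetilde\zeta}{\bh}\le2\lambda R.
\]
Since $\|\Delta\|_1\le2R$, conditions~\eqref{EqRSC} and~\eqref{EqR} force $\|\Delta\|\le1$.

Stationarity of $\bt$ also gives $\ip{\nabla\Loss(\bt)-g}{\Delta}\le-\sum_j(\widetilde\zeta_j+g_j)\Delta_j$. If $\bh_j\ne0$, then $-g_j=\widehat\zeta_j+\nu\operatorname{sign}(\bh_j)$, so the $j$th term is at most $\mu\Delta_j^2+\nu(|\bt_j|-|\bh_j|)$. If $\bh_j=0$, then $\widetilde\zeta_j\Delta_j\ge\lambda|\Delta_j|-\mu\Delta_j^2$, so the $j$th term is at most
\[
\mu\Delta_j^2+\nu|\bt_j|-(\lambda+\nu-|g_j|)\,|\Delta_j|.
\]
The slack $\lambda+\nu-|g_j|$ is nonnegative, and it is at least $4R\tau$ for $j\notin\A$. Moreover, $\nu(\|\bt\|_1-\|\bh\|_1)\le0$. Summing over $j$ and applying RSC, we obtain
\[
(\alpha_1-\mu)\|\Delta\|^2+4R\tau\|\Delta_{\A^c}\|_1\le\tau\|\Delta\|_1^2
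\le\tau\|\Delta_\A\|_1^2+2\tau\|\Delta\|_1\|\Delta_{\A^c}\|_1
\le\tau|\A|\,\|\Delta\|^2+4R\tau\|\Delta_{\A^c}\|_1.
\]
Hence $\Delta=0$.

\subsection{Proof of part (b)}

We bound $|\A|$ at a global minimum $\bh$, by a counting argument familiar from the Lasso~\cite{BC}. Let $\Delta=\bh-\bs$ and $K=\alpha_3/\alpha_1$, and note that $R\tau<\lambda/(516K^2)$. Stationarity gives
\[
\ip{\nabla\Loss(\bh)-\nabla\Loss(\bs)}{\Delta}\le\ip{\widehat\zeta}{\bs}+\tfrac\lambda2\|\Delta\|_1\le2\lambda R.
\]
As in part (a), $\|\Delta\|\le1$, and so $\alpha_1\|\Delta\|^2\le2\lambda R+4\tau R^2\le3\lambda R$. For the norm $N(u)=(\alpha_3\|u\|^2+\tau\|u\|_1^2)^{1/2}$, it follows that $N(\Delta)^2\le4K\lambda R$.

At most $4\alpha_1R/\lambda$ indices satisfy $|\bh_j|>\lambda/(4\alpha_1)$. Each of the remaining $m$ indices in $\A$ has $|\nabla_j\Loss(\bh)|\ge3\lambda/4$, because $\rho'_\lambda(t)\ge\lambda-\mu t$ and $4R\tau\le\lambda/4$. Let $u$ be the sign vector of $\nabla\Loss(\bh)-\nabla\Loss(\bs)$, restricted to these indices. By polarization, RSM implies $|u^T\nabla^2\Loss(\beta)\Delta|\le2N(u)N(\Delta)$. Integrating along the segment from $\bs$ to $\bh$ yields
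\[
(m\lambda/4)^2\le4N(\Delta)^2N(u)^2\le16K\lambda R\,(\alpha_3m+\tau m^2).
\]
As $256KR\tau\le\lambda/2$, this gives $m\le512K\alpha_3R/\lambda$. Thus $|\A|\le516K\alpha_3R/\lambda$, and part (a) applies by~\eqref{EqRb}.

\section{Proof of Theorem~\ref{ThmGen}}

We attach a sign to each stationary point, in such a way that the signs sum to one. We then show that the expected number of points that satisfy~\eqref{EqReg} and have a negative sign is exponentially small. Constants depend only on $(\theta,\delta)$, and we may assume that $n$ is large.

\subsection{Main part of proof}

Change variables to $b=\Sigma^{1/2}(\beta-\bs)/\sigma$ and divide the objective by $\sigma^2$. It becomes $\frac1{2n}\|\epsilon-Xb\|^2+h(b)$, where $X$ and $\epsilon$ are standard Gaussian and $h+\frac\theta2\|\cdot\|^2$ is convex. Write
\[
r=\epsilon-Xb,\qquad G=\frac{X^Tr}n,\qquad v=\frac{\|r\|^2}n,\qquad Q=1+\|b\|^2,\qquad\kappa=\sqrt{v/Q}.
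\]
We call $(\kappa,Q)$ \emph{regular} if~\eqref{EqReg} holds. In that case, $Q\le2/\theta$ and $\theta\le v\le8/\theta$. Define
\[
\ell(x)=x-1-\log x,\qquad
\Phi_\kappa(t)=-\frac{\ell(\kappa^2)}2+\frac{(t-\kappa^2)^2}{2\kappa^2}=\frac12+\log\kappa-t+\frac{t^2}{2\kappa^2}.
\]
By Stirling's formula, the density $f_n(x)$ of $\chi_n^2/n$ is within universal constant factors of $\sqrt n\,x^{-1}e^{-n\ell(x)/2}$. Let $W_m=Z^TZ/n$, where $Z$ is an $(n-1)\times m$ standard Gaussian matrix.

\begin{lemma}\label{LemAvg}
There is $\vartheta\in[\theta,\theta+1/n]$ such that, for all $0\le m\le p$,
\[
\E|\det(W_m-\vartheta I)|\le Cn^2p\;e^{n\ell(\vartheta)/2}\Big(\frac{\vartheta m}{en}\Big)^{m/2}.
\]
\end{lemma}

The hypotheses of the theorem remain true with $(\vartheta,\delta/2)$ in place of $(\theta,\delta)$. We make this replacement, so that Lemma~\ref{LemAvg} holds with $\vartheta=\theta$. The key estimate is the following.

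\begin{lemma}\label{LemNeg}
Let $\mathcal T=\{j/n:j\in\mathbb N,\ j/n\ge\sqrt\theta\}$. For all regular $(\kappa,Q)$, all $0\le m\le p$, and all $a\in\R^m$ with $\|a\|^2\le Q-1$,
\[
\E\big[\det(W_m-\theta I-\theta aa^T)\big]_-\le Cp\sum_{t\in\mathcal T}e^{-cnt^2-n\Phi_\kappa(t)}\,(t-\theta)^m.
\]
\end{lemma}

\paragraph{Step 1: Signs.} We use a normal map in the sense of Robinson~\cite{Rob}. Let $b(\xi)$ be the proximal map of the convex function $h+\frac\theta2\|\cdot\|^2$, and let $z(\xi)=\xi-(1+\theta)b(\xi)$. Then $\xi\mapsto(b(\xi),z(\xi))$ is a bijection from $\R^p$ onto the graph of $\partial h$. The stationary points therefore correspond bijectively to the zeros of
\[
T(\xi)=z(\xi)-G(b(\xi)).
\]
The map $b(\cdot)$ is bounded and $1$-Lipschitz, and it is the gradient of a convex function. It is thus differentiable almost everywhere, with a symmetric Jacobian $J$ satisfying $0\preceq J\preceq I$. At such points,
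\[
\nabla T=I-J+\Big(\frac{X^TX}{n}-\theta I\Big)J.
\]
Let $N_-$ be the number of zeros of $T$ at which $(\kappa,Q)$ is regular and $\det\nabla T<0$. Let $f_b(v,G)$ be the joint density of $(v,G)$ for fixed $b$, and put $M=(I+bb^T)^{-1/2}$.

\begin{lemma}[Kac--Rice formula]\label{LemKR}
Almost surely, at every zero of $T$ with $r\ne0$, the map $b(\cdot)$ is differentiable and $\det\nabla T\neq0$. Moreover, with $b,z,J$ evaluated at $\xi$,
\begin{equation}\label{EqKR}
\E N_-=\iint\mathbf 1\{(\kappa,Q)\text{ regular}\}\,f_b(v,z)\,\E[\det H]_-\,dv\,d\xi,
\end{equation}
where $H=I-J+(zz^T/v+MW_pM-\theta I)J$.
\end{lemma}

Since $T(\xi)-\xi$ is bounded, $T$ has a compact zero set and has Brouwer degree one on large balls. Suppose that all stationary points are regular and $N_-=0$. Then, almost surely, every zero is isolated and has local degree $+1$, so there is exactly one. It therefore suffices to prove that $\E N_-\le Cp^2e^{-cn}$. The factor $p^2$ can be reduced to $p$ by taking a square root of the resulting probability bound.

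\paragraph{Step 2: The density.} For fixed $b$, Gaussian regression gives
\begin{equation}\label{EqRegr}
r\sim N(0,QI_n),\qquad X=-rb^T/Q+X'M,
\end{equation}
where $X'$ is standard Gaussian and independent of $r$. Hence $\kappa^2\sim\chi_n^2/n$, and given $r$, the vector $e=G+\kappa^2b$ has law $N(0,\frac vnM^2)$. Consequently,
\[
f_b(v,G)=Q^{-1/2}f_n(\kappa^2)\Big(\frac{2\pi v}n\Big)^{-p/2}\exp\Big(-\frac n{2v}\big\{\|e\|^2+(b^Te)^2\big\}\Big).
\]
For any $t$, expanding the square shows that
\[
\|G+tb\|^2=\|e+(t-\kappa^2)b\|^2\le\|e\|^2+(b^Te)^2+(t-\kappa^2)^2Q.
\]
Let $\phi_v$ be the density of $N(0,\frac vnI_p)$. For regular $(\kappa,Q)$ and every $t$, we conclude that
\begin{equation}\label{EqDens}
f_b(v,z)\le C\sqrt n\;e^{n\Phi_\kappa(t)}\,\phi_v(z+tb).
\end{equation}

\paragraph{Step 3: The determinant.} We claim that for regular $(\kappa,Q)$,
\begin{equation}\label{EqDet}
\E[\det H]_-\le Cp\,(1+\|z\|^2)\sum_{t\in\mathcal T}e^{-cnt^2-n\Phi_\kappa(t)}\det\big(I-J+(t-\theta)J\big).
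\end{equation}
It suffices to prove this for $0\prec J\preceq I$; the general case follows by replacing $J$ with $(1-\eta)J+\eta I$ and letting $\eta\downarrow0$. Put $K=J^{-1}-I\succeq0$ and $E=M^{-1}(K+zz^T/v)M^{-1}\succeq0$. Then
\[
\det H=\det J\,\det(M^2)\,\det(E+B),\qquad B=W_p-\theta I-\theta bb^T.
\]
Work in an eigenbasis of $E$, which does not change the law of $W_p$. If $E_1,\dots,E_p\ge0$ are the eigenvalues, then
\[
\det(E+B)=\sum_{A\subseteq\{1,\dots,p\}}\det(B_{AA})\prod_{i\notin A}E_i.
\]
The negative part is subadditive, and Lemma~\ref{LemNeg} applies to each $B_{AA}$. Summing over $A$ gives
\[
\E[\det(E+B)]_-\le Cp\sum_{t\in\mathcal T}e^{-cnt^2-n\Phi_\kappa(t)}\det\big(E+(t-\theta)I\big).
\]
Finally, since $M^2\preceq I$ and $t-\theta\ge\sqrt\theta-\theta>0$,
\[
\det(M^2)\det\big(E+(t-\theta)I\big)\le\det\Big(K+\frac{zz^T}v+(t-\theta)I\Big)\le C(1+\|z\|^2)\det\big(K+(t-\theta)I\big).
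\]
Multiplying by $\det J$ proves~\eqref{EqDet}.

\paragraph{Step 4: Integration.} For $t>\theta$, consider the Lipschitz map $\xi\mapsto\xi_t=z(\xi)+tb(\xi)$. It is injective, because $\partial h+tI$ is strongly monotone, and its Jacobian is $I-J+(t-\theta)J$. Insert~\eqref{EqDet} into~\eqref{EqKR}, and apply~\eqref{EqDens} to the $t$th summand with the same $t$. The factors $e^{\pm n\Phi_\kappa(t)}$ cancel. Since $\|z\|^2\le2\|\xi_t\|^2+Ct^2$, changing variables from $\xi$ to $u=\xi_t$ gives
\[
\E N_-\le Cp\sqrt n\sum_{t\in\mathcal T}e^{-cnt^2}\int_\theta^{8/\theta}\!\int_{\R^p}(1+t^2+\|u\|^2)\,\phi_v(u)\,du\,dv\le Cp^2e^{-c'n}.
\]
This proves the theorem, subject to the three lemmas.

\subsection{Proof of Lemma~\ref{LemAvg}}

We use Fyodorov's device~\cite{Fyo} of treating the spectral parameter as an additional eigenvalue. For $m\le N$, the eigenvalues of a real $m\times m$ Wishart matrix with $N$ degrees of freedom and identity scale have joint density~\cite{Mui}
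\[
\frac1{\mathcal Z_{N,m}}\prod_ix_i^{(N-m-1)/2}e^{-x_i/2}\prod_{i<j}|x_i-x_j|,\qquad
\mathcal Z_{N,m}=2^{Nm/2}\prod_{j=1}^m\frac{\Gamma(\frac{N-m+j}2)\Gamma(1+\frac j2)}{\Gamma(\frac32)}.
\]
With $N=n-1$ and $g\sim N(0,1)$, we therefore have
\[
\int_0^\infty x^{(N-m-1)/2}e^{-x/2}\,\E|\det(xI-Z^TZ)|\,dx=\frac{\mathcal Z_{N+1,m+1}}{\mathcal Z_{N,m}}=(m+1)\,2^{n/2}\Gamma(n/2)\,\E|g|^m.
\]
For $m>N$, we have $|\det(xI-Z^TZ)|=x^{m-N}|\det(xI-ZZ^T)|$. Exchanging the roles of $m$ and $N$ gives the same identity with the factor $N+1$ in place of $m+1$. In both cases, the substitution $x=n\vartheta$ yields
\[
\int_0^\infty f_n(\vartheta)\,\frac{\E|\det(W_m-\vartheta I)|}{(\vartheta/n)^{m/2}\,\E|g|^m}\,d\vartheta\le n.
\]
Sum over $0\le m\le p$. For some $\vartheta\in[\theta,\theta+1/n]$, the sum of the integrands is at most $n^2(p+1)$. The claim follows from $f_n(\vartheta)\ge ce^{-n\ell(\vartheta)/2}$ and $\E|g|^m\le C(m/e)^{m/2}$.

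\subsection{Proof of Lemma~\ref{LemNeg}}

Denote the left side by $D_m$. It vanishes for $m=0$, so let $m\ge1$. It suffices to find one real $t\ge\kappa$ with
\begin{equation}\label{EqGoal}
D_m\le Cp\,e^{-cnt^2-n\Phi_\kappa(t)}(t-\theta)^m.
\end{equation}
Indeed, rounding $t$ up to $\mathcal T$ changes the exponent by at most $C(1+t)$, which is absorbed by halving $c$. Polynomial factors in $n$ are absorbed in the same way.

Put $s=\sqrt\theta$, $\omega=m/n$, $\omega_0=(1-s)^2$ and $\omega_1=(\kappa-\theta)^2/\theta>\omega_0$. By rotation invariance, we may take $a$ along the first axis. Then
\begin{equation}\label{EqSpike}
\det(W_m-\theta I-\theta aa^T)=\det(W_m-\theta I)-\theta\|a\|^2\det(W_{m-1}-\theta I),
\end{equation}
where $W_{m-1}$ is the lower right block of $W_m$, and $\theta\|a\|^2\le2$. For $\omega\ge\omega_0/2$, Lemma~\ref{LemAvg} therefore gives
\[
D_m\le Cn^2p\,e^{n\Lambda(\omega)},\qquad\Lambda(\omega)=\frac{\ell(\theta)}2+\frac\omega2\log\frac{\theta\omega}e,
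\]
where we used that $\Lambda'$ is bounded below on $[\omega_0/4,\infty)$. We also note that $\Phi_\kappa(\kappa)=-\ell(\kappa)$.

\paragraph{Case 1: $\omega\ge\omega_1$.} Take $t=\theta+\sqrt{\theta\omega}\ge\kappa$. Substituting $\omega=(t-\theta)^2/\theta$, we find
\[
\Lambda(\omega)-\omega\log(t-\theta)+\Phi_\kappa(t)=\frac12\log\frac{\kappa^2}\theta-\frac{t^2}{2\kappa^2}\Big(\frac{\kappa^2}\theta-1\Big)\le-\frac{t^2}{2\kappa^2}\,\ell\Big(\frac{\kappa^2}\theta\Big)\le-ct^2,
\]
because $s+\delta\le\kappa\le2$. This gives~\eqref{EqGoal}.

\paragraph{Case 2: $\omega_0-\eta\le\omega\le\omega_1$, for a small constant $\eta$.} Take $t=\kappa$. The relevant exponent is $\Xi(\omega)=\Lambda(\omega)-\omega\log(\kappa-\theta)-\ell(\kappa)$, and $\Xi'(\omega)=\frac12\log(\omega/\omega_1)\le0$. Since $\Lambda(\omega_0)=\omega_0\log(s-\theta)+\ell(s)$, we have
\[
\Xi(\omega_0)=-\int_s^\kappa\Big(\frac{\omega_0}{x-\theta}+1-\frac1x\Big)dx=-\int_s^\kappa\frac{(x-s)^2}{x(x-\theta)}\,dx\le-2c.
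\]
We fix $\eta\le\omega_0/2$ so small that $\Xi(\omega_0-\eta)\le-c$ for all regular $\kappa$. Then~\eqref{EqGoal} holds throughout this range.

\paragraph{A second moment bound for $\omega\le\omega_0-\eta$.} Let $A_m=(\kappa-\theta)^me^{n\ell(\kappa)}$, which equals $(t-\theta)^me^{-n\Phi_\kappa(t)}$ at $t=\kappa$. We show that
\begin{equation}\label{EqL2}
\big\|\det(W_m-\theta I-\theta aa^T)\big\|_{L^2}\le C\sqrt n\,A_m.
\end{equation}
By~\eqref{EqSpike} and $A_{m-1}\le CA_m$, it suffices to treat $P=\det(W_m-\theta I)$. With $N=n-1$, a principal $j\times j$ minor of $W_m$ has mean $N!/((N-j)!\,n^j)$. Therefore
\[
\E P=\frac{N!}{n^N}\cdot\frac1{2\pi i}\oint_{|u|=\kappa}e^{nu}(u-\theta)^m\,\frac{du}{u^{N+1}}.
\]
On the contour, let $x=\kappa-\operatorname{Re}u\ge0$. Then $|u-\theta|^2=(\kappa-\theta)^2+2\theta x$, so
\[
|u-\theta|^m\le(\kappa-\theta)^me^{mx/\omega_1}\le(\kappa-\theta)^me^{nx}.
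\]
Stirling's formula now gives $\E P\le C\sqrt nA_m$.

By Lemma~\ref{LemGordon}(ii) below, for a small constant $\eta_1$, the event $\mathcal E=\{W_m\succeq(\theta+\eta_1)I\}$ has probability at least $1-Ce^{-cn}$. Let $F=\sum_i\log\max\{|\lambda_i(W_m)-\theta|,\eta_1\}$. The function $x\mapsto\log\max\{|x^2-\theta|,\eta_1\}$ is Lipschitz, singular values are $1$-Lipschitz in Frobenius norm, and $m\le n$. Hence $F$ is a $C$-Lipschitz function of $Z$, and Gaussian concentration gives $\|e^F\|_{L^2}\le C\,\E e^F$. Since $|P|\le e^F$, with $P=e^F$ on $\mathcal E$,
\[
\E P\ge\E e^F-2\|e^F\|_{L^2}\,\mathbb P(\mathcal E^c)^{1/2}\ge\tfrac12\E e^F.
\]
Thus $\|P\|_{L^2}\le C\,\E P$, which proves~\eqref{EqL2}.

\medskip
To split the remaining range, let $\omega_*(x)=(1-x)(x-\theta)/x$. Its derivative $\theta/x^2-1$ is at most $-c$ for $x\ge s+\delta/2$. So there is a constant $\eta_2>0$ with $\omega_*(\kappa-\delta/2)\ge\omega_*(\kappa)+2\eta_2$.

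\paragraph{Case 3: $\omega_*(\kappa)+\eta_2\le\omega\le\omega_0-\eta$.} Take $t=\kappa+u$ with $u>0$. Then
\[
\frac1n\log\frac{A_m}{(t-\theta)^me^{-n\Phi_\kappa(t)}}
=-\omega\log\Big(1+\frac u{\kappa-\theta}\Big)+\frac{u\,\omega_*(\kappa)}{\kappa-\theta}+\frac{u^2}{2\kappa^2}\le-\frac{\eta_2u}{\kappa-\theta}+Cu^2.
\]
This is at most $-c$ for a small constant $u$, so~\eqref{EqL2} implies~\eqref{EqGoal}.

\paragraph{Case 4: $\omega\le\min\{\omega_*(\kappa)+\eta_2,\ \omega_0-\eta\}$.} Let $x=\kappa-\delta/2>\theta$. Then $\omega_*(x)\ge\omega+\eta_2>0$, which forces $x<1$. It follows that
\[
\frac\omega{1-x}+\frac\theta x\le1-\eta_2,\qquad\frac{\theta Q}x\le1-\frac\delta2.
\]
For a unit vector $u\in\R^m$, the Cauchy--Schwarz inequality with weights $1-x$ and $x$ gives
\[
\Big(\sqrt{\omega(1-u_1^2)}+\sqrt{\theta(1+\|a\|^2u_1^2)}\Big)^2\le(1-u_1^2)\Big(\frac\omega{1-x}+\frac\theta x\Big)+u_1^2\,\frac{\theta Q}x\le1-c.
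\]
Apply Lemma~\ref{LemGordon}(ii) to the unit sphere, with offsets $o_u=\sqrt{n\theta(1+\|a\|^2u_1^2)}$. Since $g^Tu\le|g_1|+\sqrt{m(1-u_1^2)}+(\|g\|-\sqrt m)_+$, we have $\mathsf w\le2+\sqrt{(1-c)n}$. Hence, with probability at least $1-Ce^{-cn}$, we have $\|Zu\|>o_u$ for all $u$; that is, $W_m\succ\theta I+\theta aa^T$. The determinant is positive on this event. By~\eqref{EqL2} and Cauchy--Schwarz, $D_m\le Ce^{-cn}A_m$, which is~\eqref{EqGoal} with $t=\kappa$.

\subsection{Proof of Lemma~\ref{LemKR}}

Partition $\R^n\setminus\{0\}$ into the sets where $r_1\ge0$ and where $r_1<0$. On a neighborhood of each, choose a smooth $n\times(n-1)$ matrix $U(r)$ whose columns form an orthonormal basis of $r^\perp$. We argue on each set separately and add the results. For fixed $b$, let $Y=U(r)^TX$. The map $(X,\epsilon)\mapsto(G,r,Y)$ is a diffeomorphism onto its image, with inverse
\[
\Pi_b(G,r,Y)=(X,\ r+Xb),\qquad X=\frac{n\,rG^T}{\|r\|^2}+U(r)Y.
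\]
Define $\Psi(\xi,r,Y)=\Pi_{b(\xi)}(z(\xi),r,Y)$. This is a locally Lipschitz map between spaces of the same dimension $n(p+1)$. The preimages of a data set $(X,\epsilon)$ correspond exactly to the zeros of $T$ with $r\ne0$.

Regard $G$ as a function of $b$ and the data. At a point where $b(\cdot)$ is differentiable, differentiate the identity $G(b(\xi),\Psi(\xi,r,Y))=z(\xi)$ in $\xi$. This shows that the block of $(\nabla\Pi_b)^{-1}\nabla\Psi$ mapping the $\xi$ directions to the $G$ directions is $\nabla T$. The matrix $(\nabla\Pi_b)^{-1}\nabla\Psi$ acts as the identity on the $(r,Y)$ directions, so it is block triangular, and
\[
|\det\nabla\Psi|=|\det\nabla\Pi_b|\,|\det\nabla T|.
\]
By the area formula~\cite{EG}, $\Psi$ maps null sets, as well as the set where $\det\nabla\Psi=0$, to null sets. This proves the first claim.

The density of the data, multiplied by $|\det\nabla\Pi_b|$, is the joint density of $(G,r,Y)$ for fixed $b$. The area formula therefore expresses $\E N_-$ as the integral over $(\xi,r,Y)$ of this joint density at $G=z(\xi)$, multiplied by $[\det\nabla T]_-$ and by the indicator of regularity. By~\eqref{EqRegr}, $Y$ is independent of $(r,G)$ and has i.i.d.\ $N(0,M^2)$ rows. Moreover, $X^TX/n=GG^T/v+Y^TY/n$. Integrating out $Y$ and the direction of $r$ gives~\eqref{EqKR}.

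\section{Proof of Theorem~\ref{ThmMain}}

Let $h$ be the regularizer plus the convex indicator function of the $\ell_1$-ball. Since $\theta\Sigma\succeq\mu I$, Theorem~\ref{ThmGen} applies, and it remains to verify~\eqref{EqReg} at all stationary points. Put
\[
s=\sqrt\theta,\qquad t_0=\sqrt{2\log(C_0+p/n)},\qquad w=\frac{Rt_0}{\sigma\sqrt n}\le1-s-\delta,\qquad B=\frac{(1-s)^3}{3s},
\]
where $C_0$ is the constant in the first condition of~\eqref{EqMain}. Let $\eta>0$ be small in terms of $(\theta,\delta)$.

\paragraph{A uniform deviation bound.} Let $Z=[X\Sigma^{-1/2},\ \epsilon/\sigma]$. For feasible $\beta$ and $a\in\{\frac12,1\}$, let $b=\Sigma^{1/2}(\beta-\bs)/\sigma$ and $x=(-b,a)$. We claim that if $C_0$ is large enough, then with probability at least $1-Ce^{-cn}$, all such $x$ satisfy
\begin{equation}\label{EqDev}
\Big|\frac{\|Zx\|}{\sqrt n}-\|x\|\Big|\le w+\eta\|x\|.
\end{equation}
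Apply Lemma~\ref{LemGordon}(ii) to the vectors $x/\|x\|$, with offsets $-\sqrt n\,w/\|x\|$. Write $\Sigma^{1/2}(g_1,\dots,g_p)^T=\xi'+\xi''$, where $\xi'$ is the coordinatewise truncation to $[-t_0,t_0]$. Then $|\ip{\xi'}{\beta}|\le\sigma\sqrt n\,w$, and so
\[
g^Tx-\sqrt n\,w\le|g_{p+1}|+\frac{|\ip{\xi'}{\bs}|}\sigma+\frac{\|\xi''\|\,\|b\|}{\sqrt\alpha}.
\]
We have $\E|\ip{\xi'}{\bs}|\le R\le\sigma\sqrt n/t_0$ and $\E\|\xi''\|^2\le2pe^{-t_0^2/2}/t_0^3\le2n/t_0^3$. Since $\|x\|\ge\max\{\frac12,\|b\|\}$, it follows that
\[
\mathsf w\le2+\frac{2\sqrt n}{t_0}+\sqrt{\frac{2n}{\alpha t_0^3}}\le\frac{\eta\sqrt n}2
\]
for large $C_0$ and $n$. This proves~\eqref{EqDev}. We also work on the event $\|\epsilon\|^2\le(1+\eta)n\sigma^2$.

\paragraph{Regularity of stationary points.} Taking $a=1$ in~\eqref{EqDev} gives $|\kappa-1|\le w+\eta$. Thus $s+\delta/2\le\kappa\le2$ on the whole feasible set.

Now let $\beta$ be stationary, and put $\Delta=\beta-\bs$. As $\bs$ is feasible,
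\[
\frac1n\ip{\epsilon-X\Delta}{X\Delta}\ge\ip\zeta\Delta\ge-\lambda\|\bs\|_1\ge-B\sigma^2.
\]
Completing the square turns this into $\|\epsilon/2-X\Delta\|^2/n\le\|\epsilon\|^2/(4n)+B\sigma^2$. Taking $a=\frac12$ in~\eqref{EqDev}, we get
\[
(1-\eta)\sqrt{\|b\|^2+\tfrac14}\le w+\sqrt{\tfrac14+B+\eta}.
\]
For small $\eta$, this implies $\sqrt{\|b\|^2+\frac14}\le1-s+\sqrt{\frac14+B}$. Squaring, and using $\sqrt{1+4B}\le1+2B$, we obtain
\[
Q=1+\|b\|^2\le1+(1-s)+(1-s)^2+3B=\frac1s.
\]
Hence $\theta Q\le s$, and~\eqref{EqReg} holds with $\delta/2$ in place of $\delta$.

\section{Proof of Proposition~\ref{PropLower}}

All statements below hold with probability tending to one, and $F$ denotes the objective.

\subsection{Proof of part (a)}

Split the columns of $X$ into two halves, and let $X'$ be either half. Apply Lemma~\ref{LemGordon}(i) to $X'^T$, with zero offsets on the unit sphere of $\R^n$, and with $V$ the set of vectors having exactly $n$ nonzero entries, each equal to $\pm n^{-1/2}$. Here $\mathsf w\le\sqrt n$ and $\E\max_{v\in V}v^Tg'\ge(1-o(1))\sqrt{2n\log(p/n)}$. By Gaussian concentration,
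\[
\|X'^Tu\|_\infty\ge(1-o(1))\sqrt{2\log(p/n)}\,\|u\|\qquad\text{for all }u\in\R^n.
\]
By duality, the minimum $\ell_1$-norm solution of $X'\beta'=y$ has norm less than $R$. The two halves thus give two feasible interpolators, which are nonzero and have disjoint supports. Choose the deterministic $\lambda_n$ so small that their nonzero entries exceed $\gamma\lambda_n$ in absolute value with probability tending to one. Both interpolators are then stationary.

\subsection{Proof of part (b)}

Let $a=1+1/\theta$ be the SCAD parameter, and let $\mu'=\frac1{a+1}=\frac\theta{1+2\theta}$. The formula for the SCAD gives $\rho_\lambda(t)\ge\lambda|t|-\frac{\mu'}2t^2$. Put $\varsigma=\sqrt{2\log p/n}$ and $\kappa_0=1-\varsigma R$, so that $\kappa_0\to1-w\in(\mu',\theta)$. Take $\lambda=\kappa_0\varsigma$, and note that $\lambda^2\asymp n^{-1/3}$. Let $t_*=(a+1)\lambda/2$ and $\bs=(t_*+\rho'_\lambda(t_*)/\kappa_0)e_1$. The function
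\[
V(t)=\frac{\kappa_0}2(t-\bs_1)^2+\rho_\lambda(t)
\]
is quadratic on $[\lambda,a\lambda]$, with $V''=\kappa_0-\theta<0$ and $V'(t_*)=0$. Hence $V(\lambda)=V(a\lambda)\le V(t_*)-c\lambda^2$.

Let $F_0=\kappa_0-\kappa_0^2/2$. We show that for each $t\in\{\lambda,t_*,a\lambda\}$,
\begin{equation}\label{EqProfile}
\min\{F(\beta):\|\beta\|_1\le R,\ \beta_1=t\}=F_0+V(t)+o_P(\lambda^2).
\end{equation}
The minimizers of $F$ over the feasible parts of $\{\beta_1\le t_*\}$ and $\{\beta_1\ge t_*\}$ then avoid the hyperplane $\beta_1=t_*$, so they are two distinct local minima.

\emph{Lower bound.} Let $\beta_{-1}=(\beta_2,\dots,\beta_p)$ and $Y_0=\sqrt Q-\varsigma\|\beta_{-1}\|_1$. Apply Lemma~\ref{LemGordon}(ii) to the vectors $(\bs-\beta,1)/\sqrt Q$, with offsets $-\sqrt{2\log p}\,\|\beta_{-1}\|_1/\sqrt Q$. Truncating $g$ at $\sqrt{2\log p}$ shows that $\mathsf w=O(1)$. With $e_n=n^{-1/2}\log n=o(\lambda^2)$, we obtain $\|y-X\beta\|/\sqrt n\ge Y_0-e_n\sqrt Q$ for all feasible $\beta$, and so $\Loss(\beta)\ge Y_0^2/2-e_nQ$. Since $Y_0-\kappa_0\ge\sqrt Q-1\ge0$,
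\[
\frac{Y_0^2}2\ge\kappa_0Y_0-\frac{\kappa_0^2}2+\frac{\kappa_0}2(\sqrt Q-1)^2=F_0+\frac{\kappa_0}2(Q-1)-\lambda\|\beta_{-1}\|_1.
\]
Adding the penalty gives $F(\beta)\ge F_0+V(\beta_1)+\frac{\kappa_0-\mu'}2\|\beta_{-1}\|^2-e_nQ$. For $\beta_1=t$, this is at least $F_0+V(t)-2e_n$.

\emph{Upper bound.} The vector $r_0=y-tX_1$ is independent of the other columns, and $\|r_0\|/\sqrt n=1+\frac12(t-\bs_1)^2+o_P(\lambda^2)$. Choose the $n^2$ indices $j\ge2$ with the largest values of $X_j^Tr_0/\|r_0\|$. These values are uniformly $\sqrt{2\log p}\,(1+O_P(\log n/\log p))$. Give each such index the coefficient $(R-t)/n^2$. Then $X_{-1}\beta_{-1}/\sqrt n$ has component $\varsigma(R-t)+o_P(\lambda^2)$ along $r_0$, and its orthogonal component has norm $O_P(R/n)=o_P(\lambda^2)$. Therefore
\[
Y:=\frac{\|y-X\beta\|}{\sqrt n}=1+\frac{(t-\bs_1)^2}2-\varsigma(R-t)+o_P(\lambda^2)=\kappa_0+O_P(\lambda^2).
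\]
It follows that $Y^2/2=\kappa_0Y-\kappa_0^2/2+O_P(\lambda^4)$. The penalty is at most $\rho_\lambda(t)+\lambda(R-t)$. Adding these two bounds proves~\eqref{EqProfile}.

\subsection{Proof of part (c)}

Let $\bs=0$ and $p/n\to1-\kappa_0$, with $\kappa_0<\sqrt\theta$. Let $W=X^TX/n$, let $\bh$ be the least squares estimator, and put $u=\bh/\|\bh\|$. Given $X$, we have $\bh\sim N(0,W^{-1}/n)$. The spectrum of $W$ is bounded away from zero and infinity, and the Marchenko--Pastur law gives $p^{-1}\operatorname{tr}W^{-1}\to\kappa_0^{-1}$ and $p^{-1}\operatorname{tr}W^{-2}\to\kappa_0^{-3}$. Hence, in probability,
\[
\|\bh\|^2\to r_0^2:=\frac{1-\kappa_0}{\kappa_0},\qquad u^TW^{-1}u\to\kappa_0^{-2},\qquad(\kappa,Q)(\bh)\to(\kappa_0,\kappa_0^{-1}).
\]
For small $\eta$, let $H$ be the Huber function with $H(0)=0$ and $H'(x)=\max\{-\eta,\min\{x,\eta\}\}$. Define $h(\beta)=-\theta H(\|\beta\|-r_0)$ on the ball $\|\beta\|\le r_0+1$, and $h=\infty$ elsewhere. Then $h+\frac\theta2\|\cdot\|^2$ is convex.

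On the sphere $\|\beta\|=r_0$, we have $F\ge\Loss(\bh)$. The two points $\bh\pm\frac\eta2W^{-1}u/(u^TW^{-1}u)$ lie on opposite sides of this sphere, and at both,
\[
F=\Loss(\bh)+\frac{\eta^2}8(\kappa_0^2-\theta)+O(\eta^3)+o_P(1)<\Loss(\bh).
\]
So there is a local minimum on each side. Since $h$ is $\theta\eta$-Lipschitz on its domain, every stationary point satisfies $(\beta-\bh)^TW(\beta-\bh)\le\theta\eta\|\beta-\bh\|$, and thus lies within $O(\eta)$ of $\bh$. Taking $\kappa_0$ close to $\sqrt\theta$, and then $\eta$ small, completes the proof.

\section{Proofs of corollaries in Section~\ref{SecMain}}

\subsection{Proof of Corollary~\ref{CorOLS}}

With probability at least $1-Cpe^{-cn}$, we have $\max_j\|X_j\|^2\le(1+\delta)^2n$ and $X_S^TX_S\succeq\alpha n(1+\delta)^{-2}I$. Condition on such an $X$. The variables $\bh^{\mathcal O}_j-\bs_j$ and $\nabla_j\Loss(\bh^{\mathcal O})$ are centered Gaussians, with variances at most $(1+\delta)^2\sigma^2/(\alpha n)$ and $(1+\delta)^2\sigma^2/n$, respectively. By a union bound, $\|\bh^{\mathcal O}-\bs\|_\infty\le r_t$ and $\|\nabla\Loss(\bh^{\mathcal O})\|_\infty\le\lambda$ with probability at least $1-4e^{-t}$. On this event, $\gamma\lambda\le|\bh^{\mathcal O}_j|\le2|\bs_j|$ for all $j\in S$. So $\bh^{\mathcal O}$ is feasible and stationary, and Theorem~\ref{ThmMain} applies.

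\subsection{Proof of Corollary~\ref{CorGLM}}

We verify the hypotheses of Theorem~\ref{ThmDet}(b). In both models, the coordinates of $\nabla\Loss(\bs)$ are averages of centered sub-exponential variables, so Bernstein's inequality gives $\|\nabla\Loss(\bs)\|_\infty\le\lambda/2$. We also use the following bound from the supplement of~\cite{LW12}. Let $\widehat\Sigma$ be the sample covariance matrix of i.i.d.\ centered sub-Gaussian vectors, and let $\eta>0$. There is a constant $C$ such that if $n\ge C\log p$, then with probability at least $1-2e^{-n/C}$,
\begin{equation}\label{EqCov}
|u^T(\widehat\Sigma-\E\widehat\Sigma)u|\le\eta\|u\|^2+C\frac{\log p}n\|u\|_1^2\qquad\text{for all }u\in\R^p.
\end{equation}
This gives RSM in both models. Applied to the $z_i$, it also gives RSC in the corrupted linear model; the second branch of~\eqref{EqRSC} follows because $\|\Delta\|_1\le2R$ and $R\sqrt{\log p/n}$ is small.

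For the generalized linear model, write $\Delta=tu$ with $\|u\|=1$ and $t>0$. Let $c_0$ be a small constant. If $\|u\|_1>c_0\sqrt{n/\log p}$, then~\eqref{EqRSC} follows from convexity, for large $\tau_1$ and $\tau_2$. For all other $u$ simultaneously, the Paley--Zygmund, contraction and bounded difference inequalities give $\frac1n\sum_i\min\{|x_i^Tu|,1\}\ge c_1$, with probability at least $1-e^{-cn}$. So at least $c_1n/2$ indices have $|x_i^Tu|\ge c_1/2$. For feasible $\beta$ with $\|\beta\|\le2$, the bound~\eqref{EqCov} and Markov's inequality show that at least $c_1n/4$ of these indices also have $|x_i^T\beta|+|x_i^Tu|\le C$. Each of them contributes at least $ct\min\{t,1\}/n$ to the left side of~\eqref{EqRSC}, and the other contributions are nonnegative. This proves RSC.

Finally, \eqref{EqR} and~\eqref{EqRb} follow from $R\le c/\lambda$ and $\lambda\ge C\sqrt{\log p/n}$.

\section{An auxiliary result}

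We use the following standard forms of the Gaussian comparison inequalities. Part (i) is Gordon's min-max inequality~\cite{Gordon}. Part (ii) combines it with the Sudakov--Fernique inequality and Gaussian concentration; see~\cite{LT}.

\begin{lemma}\label{LemGordon}
Let $Z\in\R^{N\times m}$, $g\in\R^m$ and $g'\in\R^N$ be standard Gaussian. Let $(u_i)$ be a family of unit vectors in $\R^m$, let $(o_i)$ be a bounded family of real offsets, and put $\mathsf w=\E\sup_i(g^Tu_i+o_i)$.
\begin{enumerate}
\item[(i)] For any compact set $V$ of unit vectors in $\R^N$,
\[
\E\inf_i\Big(\max_{v\in V}v^TZu_i-o_i\Big)\ge\E\max_{v\in V}v^Tg'-\mathsf w.
\]
\item[(ii)] For $x>0$, with probability at least $1-2e^{-x^2/2}$, we have $\big|\|Zu_i\|-\sqrt N\big|+o_i\le\mathsf w+1+x$ for all $i$.
\end{enumerate}
\end{lemma}

\end{document}
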